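\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Un}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\sg}{\Sub_{\rm sg}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{Step #1.}}

\begin{document}

\title[Invariant means and quasi-regular representations]
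{Invariant means and rigidity of quasi-regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekka and Kalantar proved that a subgroup $H$ with the spectral gap
property in a countable group $G$ is determined up to conjugacy, among
the self-commensurating subgroups, by the weak equivalence class of the
quasi-regular representation $\la_{G/H}$. We give a short proof, which
consists in convolving two invariant means. It uses no irreducibility
theorem and no compact operators, and it shows that $H$ is determined
among all subgroups of $G$; this answers a question of these authors.
The argument extends to representations induced from finite dimensional
ones. With the same tools, we recover their two theorems on the ideals
of the associated $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countable discrete group, $\Sub(G)$ is its set of
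subgroups, and representations are unitary and non-zero. Each
$H\in\Sub(G)$ has a quasi-regular representation $\la_{G/H}$ on
$\ell^2(G/H)$. Call $H$ \textbf{self-commensurating} if no
$g\in G\setminus H$ is such that $H\cap gHg^{-1}$ has finite index in
both $H$ and $gHg^{-1}$. In this case $\la_{G/H}$ is irreducible
\cite{Mackey}, and so it defines a point of the space $\Prim(G)$ of weak
equivalence classes of irreducible representations. How much does the
weak equivalence class of $\la_{G/H}$ remember about $H$?

Bekka and Kalantar \cite{BK} gave an answer for the class $\sg(G)$ of
subgroups with the \textbf{spectral gap property}: these are the
subgroups $H$ whose representation on $\ell^2(G/H\setminus\{H\})$ does
not weakly contain the trivial representation. Their rigidity theorem
\cite[Theorem A]{BK} is the case of the following statement in which $L$
is self-commensurating.

\begin{thmx}\label{ThA}
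Let $H\in\sg(G)$ and let $L$ be any subgroup of $G$. Then $\la_{G/L}$ is
weakly equivalent to $\la_{G/H}$ if and only if $L$ and $H$ are
conjugate.
\end{thmx}

Whether the hypothesis on $L$ can be removed is left open in
\cite[Subsections 4.1 and 4.2]{BK} for the two main families of examples
in $\sg(G)$, the strongly self-commensurating Kazhdan subgroups and the
non-amenable a-normal subgroups. Theorem~\ref{ThA} settles both cases.

The idea of the proof is as follows. Weak equivalence provides an
$L$-invariant mean $m$ on $G/H$ and an $H$-invariant mean $n$ on $G/L$.
The convolution $n*m$ is an $H$-invariant mean on $G/H$, so the spectral
gap makes it a point mass. This forces $m$ to be a point mass, and $L$
turns out to be the stabilizer of the point.

The same argument applies to induced representations. Its outcome
contains the general form \cite[Theorem 4.3.iii]{BK} of the rigidity
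theorem, which is the last assertion below.

\begin{thmx}\label{ThB}
Let $H\in\sg(G)$ and $L\in\Sub(G)$. Let $\sigma$ and $\tau$ be finite
dimensional representations of $H$ and $L$, with $\sigma$ irreducible.
The following are equivalent:
\begin{itemize}
\item[(i)] $\Ind_L^G\tau$ is weakly equivalent to $\Ind_H^G\sigma$;
\item[(ii)] after conjugating the pair $(L,\tau)$ by an element of $G$,
the group $L$ is a subgroup of finite index in $H$ and $\Ind_L^H\tau$ is
a multiple of $\sigma$.
\end{itemize}
If these hold, with $L$ self-commensurating and $\tau$ irreducible, then
$(L,\tau)$ is conjugate to $(H,\sigma)$, up to equivalence of
representations.
\end{thmx}

Next, we turn to the $C^*$-algebra $C^*_\pi(G)$ generated by an induced
representation $\pi$; ideals in $C^*$-algebras are closed and two-sided.
The following result combines Theorems B, 4.3.i--ii and 7.4 of \cite{BK}.
It plays no part in our proofs of Theorems~\ref{ThA} and~\ref{ThB}.

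\begin{thmx}\label{ThC}
Let $H\in\sg(G)$ and $\pi=\Ind_H^G\sigma$, with $\sigma$ finite
dimensional and irreducible.
\begin{itemize}
\item[(i)] The compact operators lie in $C^*_\pi(G)$ and form its
smallest non-zero ideal. In particular, $\pi$ is irreducible.
\item[(ii)] An irreducible representation which is weakly equivalent to
$\pi$ is equivalent to $\pi$.
\end{itemize}
\end{thmx}

Theorems~\ref{ThB} and~\ref{ThC} yield \cite[Corollary D and
Theorem 7.1]{BK}.

\begin{corx}\label{CorD}
Induction defines an injective map into $\Prim(G)$ from the set of
conjugacy classes of pairs $(H,\sigma)$, where $H\in\sg(G)$ and $\sigma$
is a class of finite dimensional irreducible representations of $H$.
\end{corx}

Convolution also gives a brief proof of the remaining main result of
\cite{BK} (Theorems C and 7.2 there), which concerns \textbf{weakly
parabolic} subgroups, that is, subgroups fixing a probability measure on
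a topologically free $G$-boundary (see Subsection~\ref{SS:wpar}).

\begin{thmx}\label{ThE}
Let $H$ be weakly parabolic and $\pi=\Ind_H^G\sigma$, with $\sigma$ any
representation of $H$. Then $\pi(g)\mapsto\la_G(g)$ extends to a
$*$-homomorphism of $C^*_\pi(G)$ onto the reduced $C^*$-algebra of $G$,
and its kernel is the largest proper ideal of $C^*_\pi(G)$.
\end{thmx}

Let us compare with earlier work. The proof of rigidity in \cite{BK},
which is the only one we know of, decomposes $\pi|_H$ over double cosets,
analyses a tensor product of the pieces, and obtains a compact operator
in $C^*_\pi(G)$ from \cite[Lemma 6]{Bekka18}. It then passes from weak
equivalence to unitary equivalence by \cite[Corollary 4.1.10]{Dixmier},
and from there to conjugacy. These last two steps depend on the
irreducibility and inequivalence theorems of Mackey, Kleppner and Corwin
(see \cite[Subsection 2.6]{BK}), and this is why $L$ has to be
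self-commensurating. The recent application \cite{MacMahon} carries the
same restriction. Our proof of Theorem~\ref{ThA} uses none of these
results and needs little beyond the Hahn--Banach theorem and the
Cauchy--Schwarz inequality.

The tools themselves are classical. The links between weak containment,
invariant states and invariant means go back to Eymard \cite{Eymard} and
Bekka \cite{Bekka90}. The existence of an $H$-invariant mean on $G/L$ is
the relative co-amenability of Caprace and Monod \cite{CM,Monod}, and
convolution is the usual reason for its transitivity; for nested
subgroups, Kalantar and Scarparo \cite[Section 2]{KS} use such means to
characterize weak containment of quasi-regular representations. What we
add is Lemma~\ref{Lem:key} and the deduction of rigidity from it. For
the ideal structure, the gain is more modest. The proof of
Theorem~\ref{ThC} keeps the idea of \cite[Lemma 6]{Bekka18}, but obtains
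irreducibility as a consequence. The proof of Theorem~\ref{ThE} is a
shortened form of the one in \cite{BK}, which adapts an argument of
Haagerup \cite{Haagerup}; another proof, based on the injectivity of the
Furstenberg boundary, is in \cite[Section 3]{KS}.

\medskip
Section~\ref{S:prelim} recalls what we need about means and states.
Theorems~\ref{ThA} and~\ref{ThB} are proved in Section~\ref{S:rigid}, and
the other results in Section~\ref{S:ideals}.

\section{Preliminaries}\label{S:prelim}

\subsection{Means and their convolution}\label{SS:means}
A \textbf{mean} on a set $Z$ is a state $m$ on $\ell^\infty(Z)$. We write
$m(A)$ for $m(\Un_A)$ and $\delta_z$ for the point mass at $z$. When $G$
acts on $Z$, it acts on functions by $(gf)(z)=f(g^{-1}z)$ and on means by
$(gm)(f)=m(g^{-1}f)$.

Suppose that $m$ is invariant under $L\in\Sub(G)$. Then
\[
\widehat f(gL)=m(g^{-1}f)
\]
defines a positive, unital and $G$-equivariant linear map
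$f\mapsto\widehat f$ from $\ell^\infty(Z)$ to $\ell^\infty(G/L)$. For a
mean $n$ on $G/L$, the \textbf{convolution} $n*m$ is the mean on $Z$
given by $(n*m)(f)=n(\widehat f\,)$. The map $n\mapsto n*m$ is weak*
continuous and $G$-equivariant. The same definitions apply, with $C(Z)$
in place of $\ell^\infty(Z)$, to an $L$-invariant probability measure $m$
on a compact $G$-space $Z$.

The spectral gap property will only be used in the following well-known
form. We recall the proof, which is Day's convexity argument \cite{Day}.

\begin{lemma}\label{Lem:gap}
If $H\in\sg(G)$, then the only $H$-invariant mean on $G/H$ is the point
mass $\delta_H$.
\end{lemma}

\begin{proof}
Any other one, restricted to $Y=G/H\setminus\{H\}$ and normalized, gives
an $H$-invariant mean on $Y$. Write this mean as a weak* limit of
probability vectors $p_i\in\ell^1(Y)$. Then $hp_i-p_i\to0$ weakly for all
$h\in H$. Convex sets have the same weak and norm closures, so for
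$F\subset H$ finite and $\varepsilon>0$, some convex combination $p$ of
the $p_i$ satisfies
\[
\|h\sqrt p-\sqrt p\|_2^2\le\|hp-p\|_1<\varepsilon
\qquad\text{for all }h\in F.
\]
Thus $\ell^2(Y)$ has almost invariant vectors, contrary to the
hypothesis.
\end{proof}

\subsection{States and weak containment}
A representation $\rho$ is \textbf{weakly contained} in $\pi$, written
$\rho\prec\pi$, if $\|\rho(a)\|\le\|\pi(a)\|$ for all $a\in\CC[G]$, that
is, if $\pi(g)\mapsto\rho(g)$ extends to a $*$-homomorphism
$C^*_\pi(G)\to C^*_\rho(G)$. \textbf{Weak equivalence} is weak
containment in both directions.

By the Hahn--Banach theorem, a state on a unital $C^*$-subalgebra of
$\B(\Hi)$ extends to a state on $\B(\Hi)$. If $\varphi$ is a state on
$\B(\Hi)$ and $U$ is a unitary or a projection, then
\begin{equation}\label{eq:CS}
\varphi(U)=1\ \Longrightarrow\ \varphi(UTU^*)=\varphi(T)
\quad\text{for all }T\in\B(\Hi).
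\end{equation}
Indeed, $S=1-U$ satisfies $\varphi(SS^*)=0$, so $\varphi$ vanishes on
$S\B(\Hi)$ and on $\B(\Hi)S^*$, by the Cauchy--Schwarz inequality.

\subsection{The mean associated to a state}\label{SS:induced}
Let $(\sigma,\K)$ be a representation of $H\in\Sub(G)$. The space of
$\pi=\Ind_H^G\sigma$ is an orthogonal sum of \textbf{fibres}
\[
\Hi=\bigoplus_{y\in G/H}\Hi_y,\qquad \pi(g)\Hi_y=\Hi_{gy},
\]
and $H$ acts by $\sigma$ on the base fibre, which we identify with $\K$.
Taking another fibre as the base amounts to conjugating the pair
$(H,\sigma)$.

For $f\in\ell^\infty(G/H)$, let $M(f)$ be the operator which multiplies
$\Hi_y$ by $f(y)$, so that $\pi(g)M(f)\pi(g)^*=M(gf)$. Let
$P_A=M(\Un_A)$ for $A\subset G/H$. Every state $\varphi$ on $\B(\Hi)$
defines a mean on $G/H$, namely
\[
m_\varphi=\varphi\circ M.
\]
The map $\varphi\mapsto m_\varphi$ is weak* continuous, and it is
equivariant for the action $(g\varphi)(T)=\varphi(\pi(g)^*T\pi(g))$ of
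$G$ on states. By \eqref{eq:CS},
\begin{equation}\label{eq:supp}
m_\varphi(A)=1\ \Longrightarrow\ \varphi(T)=\varphi(P_ATP_A)
\quad\text{for all }T\in\B(\Hi).
\end{equation}

\section{Rigidity of subgroups with the spectral gap property}
\label{S:rigid}

\subsection{Quasi-regular representations}
Here is the key observation.

\begin{lemma}\label{Lem:key}
Let $H\in\sg(G)$ and $L\in\Sub(G)$. If there is an $H$-invariant mean $n$
on $G/L$, then every $L$-invariant mean $m$ on $G/H$ is a point mass.
\end{lemma}

\begin{proof}
The mean $n*m$ on $G/H$ is $H$-invariant, so it is $\delta_H$, by
Lemma~\ref{Lem:gap}. For $f=\Un_{\{H\}}$, we have
$\widehat f(gL)=m(\{g^{-1}H\})$, and hence
\[
1=(n*m)(f)=n(\widehat f\,)\le\sup_{y\in G/H}m(\{y\}).
\]
At most one point has mass greater than $1/2$. So the supremum is
attained, at a point of mass $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
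Conjugate subgroups have isomorphic coset spaces and hence equivalent
quasi-regular representations.

Conversely, let $\pi=\la_{G/H}$ be weakly equivalent to $\la_{G/L}$. Pull
back to $C^*_\pi(G)$ the vector state of the base point of $G/L$, and
extend it to a state $\varphi$ on $\B(\ell^2(G/H))$. Then
\[
\varphi(\pi(g))=\Un_L(g)\qquad\text{for all }g\in G.
\]
By \eqref{eq:CS}, $\varphi$ is $L$-invariant, and so $m_\varphi$ is an
$L$-invariant mean on $G/H$. Exchanging $H$ and $L$, we obtain an
$H$-invariant mean on $G/L$. By Lemma~\ref{Lem:key},
$m_\varphi=\delta_y$ for some $y\in G/H$. Now \eqref{eq:supp}, with
$A=\{y\}$, gives
\[
\Un_L(g)=\varphi(\pi(g))=\langle\pi(g)\Un_{\{y\}}\mid\Un_{\{y\}}\rangle
\qquad\text{for all }g\in G.
\]
Thus $L$ is the stabilizer of $y$, which is a conjugate of $H$.
\end{proof}

\subsection{Induced representations}
A finite dimensional invariant subspace provides an invariant state just
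as an invariant vector does, by the following standard device (compare
\cite{Bekka90}).

\begin{lemma}\label{Lem:state}
Let $(\rho,\Hi_\rho)$ and $(\pi,\Hi_\pi)$ be representations of $G$ with
$\rho\prec\pi$, and let $L\in\Sub(G)$. Let $V\subset\Hi_\rho$ be a
non-zero $L$-invariant subspace with a finite orthonormal basis
$v_1,\dots,v_d$. Then $\B(\Hi_\pi)$ has an $L$-invariant state $\varphi$
such that
\begin{equation}\label{eq:trace}
\varphi(\pi(a))=\frac1d\sum_{i=1}^d\langle\rho(a)v_i\mid v_i\rangle
\qquad\text{for all }a\in\CC[G].
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the representation of $L$ on $V$ and
$(\overline\tau,\overline V)$ its conjugate. The unit vector
$d^{-1/2}\sum_i v_i\otimes\overline{v_i}$ is fixed by
$\rho(l)\otimes\overline\tau(l)$ for all $l\in L$. Pull back its vector
state along
\[
C^*_\pi(G)\otimes\B(\overline V)\to C^*_\rho(G)\otimes\B(\overline V),
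\]
and extend the result to a state $\psi$ on
$\B(\Hi_\pi\otimes\overline V)$. Then $\varphi(T)=\psi(T\otimes1)$
satisfies \eqref{eq:trace}. It is $L$-invariant by \eqref{eq:CS}, because
$\psi(\pi(l)\otimes\overline\tau(l))=1$ for all $l\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Induction in stages shows that (ii) implies (i). Assume (i), and write
$\pi=\Ind_H^G\sigma$ and $\rho=\Ind_L^G\tau$, with base fibres $\K$ and
$V$. Let $\varphi$ be the state given by Lemma~\ref{Lem:state}.

\step1 Up to conjugation, $m_\varphi=\delta_H$ and $L\subset H$.

Indeed, $m_\varphi$ is an $L$-invariant mean on $G/H$, and
Lemma~\ref{Lem:state} with the roles exchanged gives an $H$-invariant
mean on $G/L$. By Lemma~\ref{Lem:key}, $m_\varphi=\delta_y$ for some $y$,
which is then fixed by $L$. Take the fibre over $y$ as the base fibre
of~$\pi$.

\step2 The index $[H:L]$ is finite and $\Ind_L^H\tau$ is a multiple
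of~$\sigma$.

Indeed, let $I$ be the kernel of $\sigma$ in $\CC[H]$; by Burnside's
theorem, $\CC[H]/I$ is the matrix algebra $\B(\K)$. For $a\in I$, the
operator $\pi(a^*a)$ vanishes on $\K$, so $\varphi(\pi(a^*a))=0$, by
\eqref{eq:supp}. By \eqref{eq:trace}, this means that $\rho(a)V=0$. Being
an ideal, $I$ therefore annihilates $W=\rho(\CC[H])V$, which is the
algebraic direct sum of the fibres of $\rho$ over $H/L$. So $W$ is a
finitely generated $\B(\K)$-module, that is, a finite sum of copies of
$\K$. Hence $H/L$ is finite, and the representation $\Ind_L^H\tau$ of $H$
on $W$ is a multiple of $\sigma$. This proves (ii).

\medskip
Finally, under (ii), every element of $H$ commensurates $L$. If $L$ is
self-commensurating, then $L=H$ and $\tau$ is a multiple of $\sigma$; if
$\tau$ is also irreducible, it is equivalent to $\sigma$.
\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{ThB} does need a hypothesis on $L$.
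Let $H=SL_3(\ZZ)\times S_3$ and $G=H*\ZZ$. Then $H$ is a non-amenable
malnormal Kazhdan subgroup, so it belongs to both families mentioned
after Theorem~\ref{ThA}. Let $\tau$ be a non-trivial character of
$L=SL_3(\ZZ)\times A_3$ factoring through $A_3$. Then
$\sigma=\Ind_L^H\tau$ is irreducible and $\Ind_L^G\tau$ is equivalent to
$\Ind_H^G\sigma$. But $L$ is not conjugate to $H$, as only $H$ is its own
normalizer. So the variant of the question in \cite{BK} which asks for
strong representation rigidity inside $\Sub(G)$ has a negative answer.
\end{remark}

\section{Ideals of the associated \texorpdfstring{$C^*$}{C*}-algebras}
\label{S:ideals}

\subsection{The smallest non-zero ideal}
We keep the notation of Subsection~\ref{SS:induced}.

\begin{proof}[Proof of Theorem~\ref{ThC}]
(i) We first show that $C^*_\pi(G)$ contains $\B(\K)\oplus0$, in the
decomposition $\Hi=\K\oplus\K^\perp$. This is Burnside's theorem if
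$H=G$. Otherwise, write $\pi|_H=\sigma\oplus\pi_0$. If we had
$\sigma\prec\pi_0$, then Lemma~\ref{Lem:state}, applied to the group $H$,
would give an $H$-invariant state on $\B(\K^\perp)$, and hence an
$H$-invariant mean on $G/H$ vanishing on $\{H\}$. Lemma~\ref{Lem:gap}
rules this out. So the restriction map $C^*_{\pi|_H}(H)\to\B(\K^\perp)$
is not isometric, hence not injective. Its kernel is a non-zero subspace
of $\B(\K)\oplus0$ which is stable under left and right multiplication by
$\sigma(\CC[H])=\B(\K)$. It is therefore all of $\B(\K)\oplus0$.

Multiplying on both sides by elements of $\pi(G)$, we obtain all
operators from one fibre to another, and these span a dense subspace of
the compact operators. Finally, a non-zero ideal contains all the compact
operators, since every rank one operator can be written as $RTR'$, with
$T$ any given non-zero operator and $R,R'$ of rank one.

(ii) Let $\rho$ be irreducible and weakly equivalent to $\pi$. Let
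$p\in C^*_\pi(G)$ be the projection onto the line through a unit vector
$\xi$, so that $p\pi(g)p=\langle\pi(g)\xi\mid\xi\rangle p$. The
isomorphism $C^*_\pi(G)\to C^*_\rho(G)$ sends $p$ to a non-zero
projection, and a unit vector $\eta$ in its range satisfies
$\langle\rho(g)\eta\mid\eta\rangle=\langle\pi(g)\xi\mid\xi\rangle$ for
all $g\in G$. As $\xi$ and $\eta$ are cyclic, $\rho$ is equivalent to
$\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorD}]
The map is well defined, by Theorem~\ref{ThC}. Every $H\in\sg(G)$ is
self-commensurating: if $g$ commensurates $H$, then the $H$-orbit of $gH$
is finite and carries an invariant mean, so $g\in H$, by
Lemma~\ref{Lem:gap}. Injectivity now follows from Theorem~\ref{ThB}.
\end{proof}

\subsection{The largest proper ideal}\label{SS:wpar}
A compact Hausdorff $G$-space $X$ is a \textbf{$G$-boundary} if it is
minimal and strongly proximal; equivalently, every non-empty closed
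$G$-invariant subset of the space $\pr(X)$ of probability measures
contains all point masses. It is \textbf{topologically free} if the fixed
point set of each $g\ne e$ has empty interior. By Baire's theorem, some
point of $X$ then has trivial stabilizer.

\begin{proof}[Proof of Theorem~\ref{ThE}]
Let $X$ be a topologically free $G$-boundary with an $H$-invariant
measure $\nu\in\pr(X)$, and let $x\in X$ have trivial stabilizer. Let $J$
be a proper ideal of $C^*_\pi(G)$, possibly zero.

\step1 Some state $\varphi$ on $\B(\Hi)$ vanishes on $J$ and satisfies
$m_\varphi*\nu=\delta_x$.

Indeed, the states on $\B(\Hi)$ which vanish on $J$ form a non-empty
compact $G$-invariant set. Its image in $\pr(X)$ under
$\varphi\mapsto m_\varphi*\nu$ has the same three properties, and so
contains $\delta_x$.

\step2 We have $\varphi(\pi(g))=0$ for all $g\ne e$.

Indeed, since $gx\ne x$, there is $f\in C(X)$ with $f\ge0$, $f(x)=1$ and
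$f+gf\le1$. Define $\widehat f\in\ell^\infty(G/H)$ by means of $\nu$, and
let $A=\{\widehat f>1/2\}$. From $\widehat f+g\widehat f\le1$, we get
$A\cap gA=\emptyset$, so that $P_A\pi(g)P_A=0$. Moreover,
\[
1-m_\varphi(A)\le2\,m_\varphi(1-\widehat f\,)=2(1-f(x))=0,
\]
and the claim follows from \eqref{eq:supp}.

\medskip
Thus $\varphi$ defines a state on $C^*_\pi(G)/J$ whose GNS representation
is $\la_G$. For $J=0$, this gives the required $*$-homomorphism. Its
kernel is proper and, as $J$ was arbitrary, contains every proper ideal.
\end{proof}

\end{document}
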